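\documentclass[aps,preprint,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Decay Rate and Low-Energy Absorption of\\ Acoustic Black Holes without Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the low-energy absorption cross section and decay rate of a three-dimensional acoustic black hole without assuming any spatial symmetry. If the fluid crosses the sonic horizon at right angles, the decay rate has the Planck form, up to terms that vanish with the frequency, however the surface gravity varies over the horizon. The coefficient is the acoustic area of the horizon, and the temperature is the area average of the local Hawking temperature. We also treat all flows sufficiently close to these. When the fluid slips along the horizon, the zero-frequency cross section is the area of the section cut from the horizon by the incident wave front. An explicit example shows that it can then depend on the direction of incidence.
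\end{abstract}
\maketitle

A black hole is a perfect absorber only in the classical theory. Hawking showed that a quantum field in its geometry carries away thermal radiation \cite{hawking}, although the signal from an astrophysical hole is far too weak to be seen. Unruh pointed out that the same mechanism acts on sound in a fluid that accelerates past the sound speed $c$ \cite{unruh}. For a spherical flow, phonons leave the sonic horizon with the temperature
\begin{equation}
T=\frac{\kappa}{2\pi},\qquad \kappa=\left[\frac{\partial (c+v^r)}{\partial r}\right]_{\rm horizon},
\label{unruhT}
\end{equation}
where $\hbar=k_B=1$. A distant detector measures the decay rate $\Gamma=\sigma/(e^{\omega/T}-1)$, in which $\sigma$ is the absorption cross section.

Kim, Kim and Oh estimated this rate for a spherical flow by continuing the near-horizon metric out to infinity \cite{kko}. They found $\Gamma\propto1/\omega$ at low frequency, with a temperature fixed by $\kappa$ alone. Much is known about the full geometry as long as it is symmetric \cite{kz}. The cross section of a spherical hole tends to the horizon area \cite{dgm}, as was confirmed numerically for the canonical acoustic hole \cite{com}, and rigorous low-frequency limits exist for spherical holes and one-dimensional flows \cite{afb}. Higuchi extended the area law to stationary horizons whose generators do not expand, under assumptions on how the scattering solution converges as $\omega\to0$ \cite{higuchi}. He also noted that an expanding horizon has no unique area, since different sections give different values.

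An acoustic horizon is not constrained by the Einstein equations. Its surface gravity can vary from point to point, and its generators can expand \cite{visser,clv}. Del Porro and Mazza used the tunnelling method to assign a temperature to each point of an axisymmetric non-Killing horizon, and they found a horizon average of $\kappa$ in the Smarr formula \cite{dpm}. Eskin computed the particle content of special wave packets near two-dimensional acoustic horizons \cite{eskin}. To our knowledge, neither the spectrum that reaches infinity from a horizon with varying $\kappa$ nor the cross section of a stationary expanding horizon has been obtained.

In this paper we determine both at low frequency. We first prove that the scattering solutions exist and control their limit as $\omega\to0$, without separating variables. This gives the cross section, Eqs.~(\ref{sigma0})--(\ref{arealaw}), and then the decay rate, Eq.~(\ref{Gammageneral}). For a flow normal to the horizon the rate is evaluated in closed form in Eq.~(\ref{main}), which is our main result. The only quantum input is the usual vacuum condition at short wavelengths.

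We begin by recalling the acoustic wave equation \cite{unruh,visser}. An inviscid barotropic flow $\vec v=\nabla\varphi$ in an external potential $\Phi$ obeys
\begin{equation}
\partial_t\rho+\nabla\cdot(\rho\vec v)=0,\qquad
\partial_t\varphi+\tfrac12v^2+\int\frac{dp}{\rho}+\Phi={\rm const}.
\label{fluid}
\end{equation}
Take a smooth steady solution, drained somewhere inside the horizon, and put $\mu=\rho/c^2$ and $D=\partial_t+\vec v\cdot\nabla$. The sound speed need not be constant. A small change $\psi$ of $\varphi$ changes the density by $-\mu D\psi$ and satisfies
\begin{equation}
{\cal P}\psi\equiv\partial_t(\mu D\psi)+\nabla\cdot(\mu\vec v\,D\psi-\rho\nabla\psi)=0 .
\label{wave}
\end{equation}
This is the massless wave equation of the metric $ds^2=(\rho/c)[-c^2dt^2+(d\vec r-\vec v\,dt)^2]$. We use units in which $\rho=c=1$ at infinity, and assume that
\begin{equation}
\varphi=O(r^{-1}),\qquad \rho-1=O(r^{-4}),\qquad c-1=O(r^{-4}),
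\label{falloff}
\end{equation}
with one more power of $1/r$ for each derivative. This is the behaviour of a sink flow with no external force far away.

A sonic horizon is a smooth closed surface $H$ around the drain on which $\vec v\cdot\vec n=-c$, where $\vec n$ is the outward normal. Near it we use the signed distance $x$, positive outside, and coordinates $y^A$ along $H$. The surface gravity, the slip velocity and the acoustic area element on $H$ are
\begin{equation}
\kappa(y)=\partial_x(c+v^x),\qquad \vec V=\vec v+c\,\vec n,\qquad d{\cal A}=\frac{\rho}{c}\,dA,
\end{equation}
where $dA$ is the Euclidean area element. We write ${\cal A}=\oint d{\cal A}$.

We call a flow \emph{normal} if $\vec V=0$ and $\kappa>0$ on $H$, and the exterior of $H$ is connected and subsonic. Nothing else is assumed about the shape of $H$ or the variation of $\kappa$. We call a flow \emph{admissible} if it obeys Eq.~(\ref{falloff}) and if $\rho$, $c$, $\vec v$ and their first derivatives are uniformly close enough to those of some normal flow. For such a flow we keep the coordinates $(x,y)$ of the normal one. Admissible flows may have slip, and hence an ergoregion.

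Our starting point is Eq.~(\ref{wave}) at a fixed frequency. Following Taylor \cite{taylor}, we remove the $r^{-2}$ tail of $\vec v$ by setting $\psi=e^{-i\omega(t+S)}u$. Here $S$ is smooth, equals $\varphi$ at large $r$, and vanishes in a large ball containing $H$. Then
\begin{equation}
P(\omega)u\equiv P_0u-i\omega Bu-\omega^2\tilde\mu u=0,
\label{mode}
\end{equation}
where
\begin{gather}
P_0u=-\nabla\cdot(K\nabla u),\qquad Bu=\vec b\cdot\nabla u+\nabla\cdot(\vec b\,u),\nonumber\\
K^{ij}=\rho\,\delta^{ij}-\mu v^iv^j,\qquad \vec b=\mu\vec v-K\nabla S,\qquad
\tilde\mu=\mu+2\mu\vec v\cdot\nabla S-\nabla S\cdot K\nabla S .
\end{gather}
By Eq.~(\ref{falloff}), $K-1$, $\vec b$ and $\tilde\mu-1$ are $O(r^{-4})$. The conserved current is
\begin{equation}
\vec\jmath=2\,{\rm Im}(u^*K\nabla u)+2\omega\vec b\,|u|^2 .
\label{current}
\end{equation}
On a horizon we have
\begin{equation}
K\vec n=\frac{\rho}{c}\,\vec V,\qquad \vec b\cdot\vec n=-\frac{\rho}{c}.
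\label{onH}
\end{equation}

The first task is to invert $P_0$, which changes from elliptic to hyperbolic at the sonic surface. We use a multiplier of the kind familiar from transonic flow theory \cite{kuzmin,wx} and from the red-shift estimate \cite{dr}. As in Ref.~\cite{vasy}, the domain $\Omega$ is the exterior of $H$ together with a thin layer $-\delta<x\le0$, and no condition is imposed at $x=-\delta$.

Consider a normal flow. Fix a collar $|x|<x_0$ in which $v^x<0$ and the tangential speed is below $c$. Let $\zeta(x)$ be a smooth cutoff supported in the collar and equal to one for $|x|\le x_0/2$, and let $\delta<x_0/2$. Write $d^3r=J\,dx\,dA$ and ${\cal K}=JK$. If $\gamma_{AB}$ is the Euclidean metric of $H$, then
\begin{equation}
{\cal K}^{xx}=\frac{2\rho\kappa}{c}\,x+O(x^2),\qquad {\cal K}^{xA}=O(x),\qquad {\cal K}^{AB}=\rho\gamma^{AB}+O(x).
\label{nearH}
\end{equation}
Let $Mu=\lambda u-\zeta\partial_xu$ with $\lambda$ constant. For real $u\in C^2(\bar\Omega)$ of bounded support, integration by parts gives, with $u_i=\partial_iu$,
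\begin{align}
\int_\Omega(Mu)P_0u\,d^3r={}&\lambda\int_\Omega\nabla u\cdot K\nabla u\,d^3r
+\int_{x>-\delta}\Big[\tfrac12\partial_x(\zeta{\cal K}^{ij})u_iu_j-\zeta'u_x{\cal K}^{xj}u_j\Big]dx\,dA\nonumber\\
&+\oint_{x=-\delta}\Big[\tfrac12{\cal K}^{AB}u_Au_B-\tfrac12{\cal K}^{xx}u_x^2+\lambda u\,{\cal K}^{xj}u_j\Big]dA .
\label{identity}
\end{align}

On $H$ the total volume integrand is
\begin{equation}
\frac{\rho\kappa}{c}u_x^2+(\partial_x{\cal K}^{xA})u_xu_A+\Big(\lambda\rho\gamma^{AB}+\tfrac12\partial_x{\cal K}^{AB}\Big)u_Au_B .
\end{equation}
Since $\kappa>0$, this is positive definite for some large $\lambda$, and it stays so in a layer $0\le x\le x_1$. Increasing $\lambda$ preserves this, because $K\ge0$ outside $H$. Beyond that layer $K$ is uniformly positive. We can therefore fix $\lambda>2\max|\zeta'|$ so that the integrand is uniformly positive definite on and outside $H$. By continuity it is so in $\Omega$ for all small $\delta$, with a lower bound independent of $\delta$.

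At $x=-\delta$, Eq.~(\ref{nearH}) gives $-{\cal K}^{xx}\ge\delta/C$ and $|{\cal K}^{xj}|\le C\delta$. Here and below $C$ denotes a constant. The last surface term in Eq.~(\ref{identity}) is thus bounded by half of the other two plus $C\lambda^2\delta\oint u^2dA$. Let $\|u\|_s$ be the $L^2$ norm of $(1+r^2)^{s/2}u$, with $\|u\|=\|u\|_0$, and let $L^2_s$ and $H^m_s$ be the corresponding weighted Lebesgue and Sobolev spaces. In a three-dimensional exterior domain the Hardy and trace inequalities read
\begin{equation}
\|u\|_{-1}^2+\oint_{x=-\delta}u^2\,dA\le C\|\nabla u\|^2 ,
\label{hardy}
\end{equation}
uniformly for small $\delta$. Fixing $\delta$ small enough, we obtain for some $q>0$
\begin{equation}
\int_\Omega(Mu)P_0u\,d^3r\ge q\Big(\|\nabla u\|^2+\oint_{x=-\delta}|\nabla u|^2dA\Big).
\label{coercive}
\end{equation}
Only $K$ and its first derivatives enter Eq.~(\ref{identity}), so this inequality survives a small change of the flow. ``Close enough'' in the definition of an admissible flow means that Eq.~(\ref{coercive}) and the two conditions on the collar still hold, and that the flow is subsonic beyond $x=x_0/4$.

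Let ${\cal E}$ be the completion of the functions just considered in the norm $\|\nabla u\|$. We now show that for every $f\in L^2_1$ the equation $P_0U=f$ has exactly one solution $U=G_0f$ in ${\cal E}$, and that
\begin{equation}
\|\nabla U\|\le C\|f\|_1 .
\label{static}
\end{equation}
For smooth $U$ of bounded support, the bound follows from Eqs.~(\ref{hardy}) and (\ref{coercive}). A general solution in ${\cal E}$ is reduced to this case in two steps. Cutting it off at $r\sim R$ changes $f$ by a term that tends to zero in $L^2_1$ as $R\to\infty$, since $\nabla U$ and $U/(1+r)$ are square integrable. We then mollify with a kernel displaced into $\Omega$. By Friedrichs' lemma \cite{friedrichs}, this gives smooth $U_n\to U$ in $H^1$ with $P_0U_n\to P_0U$ in $L^2$. The bound and uniqueness follow. The same approximation justifies the uses of Gauss' theorem below.

For existence we use the duality argument of Didenko \cite{didenko}. Let $\eta$ be a test function supported in the interior of $\Omega$, and let $X_s$ be the flow of $\zeta\partial_x$. The function $u=\int_0^\infty e^{-\lambda s}\eta\circ X_s\,ds$ solves $Mu=\eta$ and has bounded support. It is $C^2$ because $\lambda>2\max|\zeta'|$. Equation~(\ref{coercive}) gives $q\|\nabla u\|^2\le\int uP_0\eta$, and therefore
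\begin{equation}
\|\eta\|_{-1}\le C\|\nabla u\|\le C\|P_0\eta\|_{{\cal E}^*}.
\end{equation}
Thus $P_0\eta\mapsto\int f\eta$ is a bounded functional on a subspace of ${\cal E}^*$. By the Hahn--Banach theorem it is represented by some $U\in{\cal E}$, and this $U$ solves $P_0U=f$.

Next we match the static solution to a wave in the far region. Let $R_\omega$ be convolution with $e^{i\omega r}/4\pi r$. As an operator from $L^2_2$ to $H^2_{-2}$, it is continuously differentiable in the real variable $\omega$. Indeed, the kernel of $\partial_\omega R_\omega$ is bounded, so this operator is Hilbert--Schmidt from $L^2_2$ to $L^2_{-2}$ and is continuous in $\omega$ by dominated convergence. Spatial derivatives are controlled by $-\nabla^2R_\omega=1+\omega^2R_\omega$.

We call a function \emph{outgoing} if at large $r$ it equals $R_\omega g$ for some $g\in L^2_2$. We call it \emph{regular} if it is in $H^1$ on bounded parts of $\Omega$. Regularity excludes the waves $x^{i\omega/\kappa}$ that emerge from the horizon.

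Take smooth cutoffs $\chi$ and $\chi_1$ that vanish in a ball containing the collar and equal one at large $r$, with $\chi_1\chi=\chi$. The operator $W(\omega)=P(\omega)\chi_1+\chi_1(\nabla^2+\omega^2)$ has $O(r^{-4})$ coefficients, so it maps $H^2_{-2}$ to $L^2_2$. For any $U$ and $g$,
\begin{equation}
P(\omega)\big[(1-\chi)U+\chi_1R_\omega g\big]=P(\omega)(1-\chi)U+\chi_1g+W(\omega)R_\omega g .
\label{match}
\end{equation}
Given $f\in L^2_2$, choose $U=G_0f$ and $g=-\nabla^2(\chi U)$, and denote the square bracket by $E_\omega f$. Elliptic regularity in the subsonic region gives $\|g\|_2\le C\|f\|_2$. Since $R_0g=\chi U$, we have $E_0=G_0$. Moreover, $P(\omega)-P_0$ is only of first order. Equation~(\ref{match}) therefore shows that $P(\omega)E_\omega$ is a continuously differentiable family of bounded operators on $L^2_2$, equal to the identity at $\omega=0$. For small $|\omega|$,
\begin{equation}
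G_\omega=E_\omega\,[P(\omega)E_\omega]^{-1}:\ L^2_2\to H^1_{-2}
\label{Gomega}
\end{equation}
is then continuously differentiable, and $G_\omega f$ is a regular outgoing solution of $P(\omega)u=f$. Complex conjugation turns $G_\omega$ into $G_{-\omega}$.

This solution is unique. Suppose that $u$ is regular and outgoing, with $P(\omega)u=0$. Then $\chi u=R_\omega g$ with $g=-(\nabla^2+\omega^2)(\chi u)$, and the equation and elliptic regularity give $\|g\|_2\le C\|u\|_{H^1_{-2}}$. Put $U'=(1-\chi)u+\chi_1R_0g$, which lies in ${\cal E}$. Comparing Eq.~(\ref{match}) at the frequencies $\omega$ and $0$ gives $\|P_0U'\|_2\le C|\omega|\,\|u\|_{H^1_{-2}}$. Since $u-U'=\chi_1(R_\omega-R_0)g$, Eq.~(\ref{static}) yields $\|u\|_{H^1_{-2}}\le C|\omega|\,\|u\|_{H^1_{-2}}$. Hence $u=0$ for small $|\omega|$.

We can now calculate the absorption of a plane wave $e_\omega=e^{i\omega\hat k\cdot\vec r}$. The scattering solution is $u^{\rm in}=e_\omega-G_\omega P(\omega)e_\omega$, where
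\begin{equation}
P(\omega)e_\omega=\Big[-i\omega\nabla\cdot(K\hat k+\vec b)+\omega^2(\hat k\cdot K\hat k+2\vec b\cdot\hat k-\tilde\mu)\Big]e_\omega .
\label{source}
\end{equation}
The two coefficients are $O(r^{-5})$ and $O(r^{-4})$, and $|e_\omega-1|\le|\omega|r$. The right side is therefore $-i\omega\nabla\cdot(K\hat k+\vec b)+O(\omega^2)$ in $L^2_2$. It follows that
\begin{equation}
u^{\rm in}=1+i\omega(w+S)+O(\omega^2)
\label{uin}
\end{equation}
in $H^1$ on bounded sets. Here $w$ is the unique, and real, solution of
\begin{equation}
\nabla\cdot(K\nabla w+\mu\vec v)=0,\qquad w-\hat k\cdot\vec r\in{\cal E}.
\label{weq}
\end{equation}
The net outward flux is ${\cal F}=\int\nabla\chi\cdot\vec\jmath\,d^3r$, and the incident current is $2\omega\hat k$. Thus $\sigma=-{\cal F}/2\omega$, and for every admissible flow
\begin{equation}
\sigma(\omega,\hat k)=\sigma_0(\hat k)+O(\omega),\qquad
\sigma_0=-\oint(K\nabla w+\mu\vec v)\cdot\vec n\,dA ,
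\label{sigma0}
\end{equation}
where the integral is over any surface enclosing the drain.

This limit has a hydrodynamic meaning. The solution $\psi=w-t$ of Eq.~(\ref{wave}) is a steady disturbance that raises the density at infinity by one unit and adds a wind $\hat k$. It changes $\rho\vec v$ by $K\nabla w+\mu\vec v$. So $\sigma_0$ is the linear response of the mass inflow rate $\dot M$ to this disturbance, much as in the quasi-steady theory of a choked nozzle \cite{mc}.

If the flow has a smooth horizon in $\Omega$, we may put the surface there. Equation~(\ref{onH}) then gives
\begin{equation}
\sigma_0(\hat k)=\oint_H\big(1-\vec V\cdot\nabla w\big)\,d{\cal A},
\label{sigmaH}
\end{equation}
with the second term understood through integration by parts on $H$. The metric induced on the horizon is $(\rho/c)\gamma_{AB}(dy^A-V^Adt)(dy^B-V^Bdt)$, so the integrand is the signed area element of the section $t=w(y)$. By Eq.~(\ref{uin}), this section is a surface of constant phase of the long wave. The incident wave thus selects one of the many areas that an expanding horizon possesses.

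For a normal flow, Eqs.~(\ref{current}) and (\ref{onH}) give $\sigma=\oint|u^{\rm in}|^2d{\cal A}$ exactly. Since $w$ is real, the linear term drops out, and
\begin{equation}
\sigma(\omega,\hat k)={\cal A}+O(\omega^2).
\label{arealaw}
\end{equation}
The limiting value is that of Ref.~\cite{higuchi}, now obtained with an error bound and without any assumption on convergence.

To see the effect of slip, let $c=1$ everywhere. Then $\mu\vec v=\rho\vec v$ has no divergence, so $w$ is linear in $\hat k$, and the angular average of $\sigma_0$ is ${\cal A}=\dot M$. Now take
\begin{equation}
\varphi=\frac1r+\epsilon\,\beta(r)\frac zr ,
\label{example}
\end{equation}
with $\beta$ smooth and of compact support and $\epsilon$ small. Equations~(\ref{fluid}) are solved by integrating $\rho$ inward along the streamlines, starting from $\rho=1$, and then reading off $\Phi$. If $\beta'(1)=0$, the unit sphere is a horizon and $\dot M=4\pi$. For $\beta(1)=0$ the flow is normal, with the nonuniform surface gravity $\kappa=2+\epsilon\beta''(1)n_z$. For $\beta(1)=1$ it is admissible, and $\vec V$ is the tangential gradient of $\epsilon n_z$.

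At $\epsilon=0$ we have $w=d(r)\,\hat k\cdot\vec n$, where $[(r^2-r^{-2})d']'=2d$. In the variable $r^4$ this is a hypergeometric equation. Its regular solution with $d/r\to1$ at infinity is
\begin{equation}
d(r)=\alpha\,F\big(\tfrac12,-\tfrac14;1;1-r^4\big),\qquad
\alpha=\frac{\sqrt\pi\,\Gamma(5/4)}{\Gamma(3/4)}\simeq1.311 .
\end{equation}
As $\epsilon\to0$, the function $w-\hat k\cdot\vec r$ stays bounded in ${\cal E}$ by Eq.~(\ref{static}). By uniqueness it converges weakly to its value at $\epsilon=0$, so $w\to\alpha\,\hat k\cdot\vec n$ in $L^2(H)$. On the unit sphere $\oint|\nabla n_z|^2dA=8\pi/3$. For $\beta(1)=1$, Eq.~(\ref{sigmaH}) therefore becomes
\begin{equation}
\sigma_0(\hat k)=4\pi\Big[1-\tfrac23\,\alpha\,\epsilon\,\hat k_z+o(\epsilon)\Big].
\label{dipole}
\end{equation}
This hole absorbs waves from opposite directions at different rates, even in the limit of infinite wavelength.

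We turn to the emission. It is governed by the mode that reaches infinity as a plane wave and has no part entering the hole. We construct this mode with the adjoint of $G_\omega:L^2_2\to L^2_{-2}$,
\begin{equation}
u^{\rm out}=\chi e_\omega-G_\omega^\dagger P(\omega)(\chi e_\omega),
\label{uout}
\end{equation}
and extend it by zero to $x<-\delta$. Uniqueness gives $G_\omega P(\omega)\eta=\eta$ for every smooth $\eta$ of bounded support, whether or not it vanishes at $x=-\delta$. Hence $P(\omega)u^{\rm out}=0$ holds across that surface as well. The same identity for $\eta=\chi_1R_\omega g$ gives
\begin{equation}
\chi_1G_\omega^\dagger f=R_{-\omega}\big(\chi_1f-W^\dagger G_\omega^\dagger f\big).
\end{equation}
So $u^{\rm out}-e_\omega$ is an incoming wave at infinity, as required.

Equations~(\ref{Gomega}) and (\ref{source}) show that, in $L^2$ on bounded sets,
\begin{equation}
u^{\rm out}=h+i\omega h_1+o(\omega),\qquad h=\chi-G_0^\dagger P_0\chi .
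\label{hexp}
\end{equation}
Both $h$ and $h_1$ are real, and $h$ does not depend on $\hat k$. They satisfy $P_0h=0$ and $P_0h_1=Bh$ as distributions.

For a normal flow $h$ is explicit. Let $\Theta$ equal one outside $H$ and zero inside. Since $K\vec n=0$ on $H$, every $U=G_0f$ with $f\in L^2_2$ obeys
\begin{equation}
\int(\Theta-\chi)f\,d^3r=-\int\nabla\chi\cdot K\nabla U\,d^3r=-\int UP_0\chi\,d^3r .
\end{equation}
Thus $G_0^\dagger P_0\chi=\chi-\Theta$, that is,
\begin{equation}
h=\Theta .
\label{hstep}
\end{equation}
A step function plays the same role as the dual zero mode of black holes in de Sitter space \cite{hv}.

At this point the quantum state must be specified. We take the usual one: no sound comes in from infinity, and modes of very short wavelength are in their ground state in the rest frame of the fluid \cite{unruh,jacobson}. The mean number of phonons in a normalized outgoing packet $\psi$ is then minus the norm of its negative-frequency part at early times \cite{hawking}. The norm is defined by the product $(\psi,\psi')=i\int\mu(\psi^*D\psi'-\psi'D\psi^*)\,d^3r$.

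A short wave of fixed $\omega$ has $|\vec v\cdot\vec k|\simeq c|\vec k|$. In the collar its comoving frequency $\omega-\vec v\cdot\vec k$ therefore has the sign of its normal wave number $\xi$. Accordingly, the negative-frequency part is $\Pi\psi$, with
\begin{equation}
\Pi=\zeta\,\theta(-i\partial_x)\,\zeta .
\end{equation}
Here $\theta(\xi)$ is a smooth step, equal to one for $\xi<-\Lambda$ and to zero for $\xi>\Lambda$, and $\theta(\xi)+\theta(-\xi)=1$. We shall see that the value of $\Lambda$ is immaterial.

Let $\langle\,,\rangle$ be the $L^2$ product with measure $dx\,dA$. Equation~(\ref{wave}) gives
\begin{equation}
\frac{d}{dt}(\psi,\Pi\psi)=i\langle\psi,[J{\cal P},\Pi]\psi\rangle .
\end{equation}
An outgoing packet has left the collar at late times, so its phonon number is the time integral of the right side. The modes (\ref{uout}) have the norm $2\omega(2\pi)^3\delta^3(\vec k-\vec k')$, where $\vec k=\omega\hat k$. With $L(\omega)=JP(\omega)$, the steady emission rate is therefore
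\begin{equation}
\frac{dN}{dt}=\int\frac{d^3k}{(2\pi)^3}\,\Gamma(\omega,\hat k),\qquad
\Gamma=\frac{{\cal N}(\omega)}{2\omega},\qquad
{\cal N}(\omega)=i\langle u^{\rm out},[L(\omega),\Pi]u^{\rm out}\rangle .
\label{rate}
\end{equation}
For a spherical horizon this is the familiar wave-number form of Hawking's calculation \cite{bmps}. We take Eq.~(\ref{rate}) as the precise statement of the vacuum condition, and the rest of the derivation uses no further physical input.

Although $u^{\rm out}$ is singular at the horizon, ${\cal N}$ is finite and can be expanded in $\omega$. Let $\check\theta(x-x')$ be the kernel of $\theta(-i\partial_x)$. The function
\begin{equation}
Q(x)\equiv x\,\check\theta(x)=\frac{i}{2\pi}\int\theta'(\xi)e^{i\xi x}d\xi
\label{Q}
\end{equation}
is smooth, and $Q(0)=1/2\pi i$. The commutator of a smooth coefficient $m(x,y)$ with $\theta(-i\partial_x)$ has the smooth kernel $Q(x-x')[m(x,y)-m(x',y)]/(x-x')$. Now write
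\begin{equation}
[L,\Pi]=[L,\zeta]\theta\zeta+\zeta\theta[L,\zeta]+\zeta[L,\theta]\zeta .
\label{split}
\end{equation}
The first two terms contain one derivative, on the support of $\zeta'$. In the third, the smooth kernel absorbs all $x$ derivatives, and at most one $y$ derivative need act on each side. For $j=1,2$, define
\begin{equation}
|u|_j=\|u\|+\|u\|_{H^j({\rm supp}\,\zeta')}+\big\|(1-\partial_x^2)^{-j/2}(1-\nabla_H^2)^{j/2}\zeta u\big\| ,
\end{equation}
where $\|u\|$ is now taken over the collar. We have just shown that $|\langle u,[L,\Pi]u'\rangle|\le C|u|_1|u'|_1$.

For functions that vanish at $x<-\delta$, and for bounded $\omega$, these norms obey
\begin{equation}
|u|_j\le C\big(\|u\|+\|P(\omega)u\|_{H^{j-2}}\big).
\label{elliptic}
\end{equation}
This follows from microlocal elliptic regularity \cite{hormander}: in any closed cone of wave vectors on which the principal symbol does not vanish, the $H^j$ norm of $u$ is bounded by the right side of Eq.~(\ref{elliptic}). On the outer part of ${\rm supp}\,\zeta'$ the flow is subsonic and every direction is of this kind, while on the inner part $u=0$. Because the tangential speed is below $c$, the symbol is also nonzero in a cone $|k_\parallel|\ge C|\xi|$ over the support of $\zeta$. Outside that cone the weight in the last term of $|u|_j$ is bounded, so $\|u\|$ suffices.

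Equation~(\ref{elliptic}) shows that ${\cal N}$ is finite. It also shows that ${\cal N}$ does not depend on the cutoffs. A change of $\theta$ or $\zeta$ adds to $\Pi$ a symmetric operator $Z$ whose kernel is smooth in $x$ and $x'$, except where $u^{\rm out}$ itself is smooth. Since $|u^{\rm out}|_2$ is finite, $Zu^{\rm out}$ lies in $H^2$. We may then integrate by parts, and $\langle u^{\rm out},[L,Z]u^{\rm out}\rangle=0$ follows from $Lu^{\rm out}=0$. In particular, $\Lambda$ may be as large as we please.

The remainder $\tilde u=u^{\rm out}-h-i\omega h_1$ is $o(\omega)$ in $L^2$, and
\begin{equation}
P_0\tilde u=i\omega B(u^{\rm out}-h)+\omega^2\tilde\mu\,u^{\rm out}=O(\omega^2)\quad\text{in }H^{-1}.
\end{equation}
Equation~(\ref{elliptic}) gives $|\tilde u|_1=o(\omega)$, so ${\cal N}$ is differentiable at $\omega=0$. Consequently, for every admissible flow,
\begin{equation}
\Gamma(\omega,\hat k)=\frac{{\cal N}(0)}{2\omega}+\frac{{\cal N}'(0)}{2}+o(1),\qquad
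{\cal N}(0)=i\langle h,[L(0),\Pi]h\rangle .
\label{Gammageneral}
\end{equation}
The leading term is fixed by the single static solution $h$. It is isotropic even when the absorption is not.

For a normal flow both coefficients can be evaluated. We have $h=\Theta$ and $L(0)\Theta=0$. Thus $[L(0),\Pi]\Theta=L(0)\Pi\Theta$, which is a smooth function by Eq.~(\ref{split}). As $\Pi\Theta$ depends on $x$ alone, the tangential divergences drop out on integration over $H$. With $\bar{\cal K}(x)=\oint{\cal K}^{xx}dA$, this leaves
\begin{equation}
{\cal N}(0)=-i\int_0^{x_0}\partial_x\big(\bar{\cal K}\,\partial_x\Pi\Theta\big)dx
=i\lim_{x\to0^+}\bar{\cal K}(x)\,\partial_x\Pi\Theta .
\end{equation}
Near $x=0$, the derivative $\partial_x\Pi\Theta$ equals $\check\theta(x)$ plus a smooth function. Equations~(\ref{nearH}) and (\ref{Q}) then give
\begin{equation}
{\cal N}(0)=i\,\bar{\cal K}'(0)\,Q(0)=\frac1\pi\oint_H\kappa\,d{\cal A}.
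\label{N0}
\end{equation}

For the next coefficient, note that complex conjugation sends $\omega$ to $-\omega$ in $u^{\rm out}$ and $L$, and sends $\Pi$ to $\zeta^2-\Pi$. Since ${\cal N}$ is real,
\begin{equation}
{\cal N}(-\omega)-{\cal N}(\omega)=-i\langle u^{\rm out},[L,\zeta^2]u^{\rm out}\rangle
=-\int\nabla\zeta^2\cdot\vec\jmath\,d^3r={\cal F}^{\rm out},
\end{equation}
where ${\cal F}^{\rm out}$ is the outward flux of $u^{\rm out}$. Outside $H$ we have $h=1$, so that $\vec\jmath=2\omega(K\nabla h_1+\vec b)+o(\omega)$. By Eq.~(\ref{onH}), the equation $P_0h_1=B\Theta$ reads
\begin{equation}
\nabla\cdot(K\nabla h_1+\vec b\,\Theta)=-\vec b\cdot\nabla\Theta=\frac{\rho}{c}\,\delta(x).
\end{equation}
Hence ${\cal F}^{\rm out}=2\omega{\cal A}+o(\omega)$, and ${\cal N}'(0)=-{\cal A}$.

Inserting both coefficients in Eq.~(\ref{Gammageneral}), we obtain the decay rate of any normal flow,
\begin{equation}
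\Gamma(\omega,\hat k)=\frac{1}{2\pi\omega}\oint_H\kappa\,d{\cal A}-\frac{{\cal A}}{2}+o(1)
=\frac{{\cal A}}{e^{\omega/T_H}-1}+o(1),
\label{main}
\end{equation}
with the temperature
\begin{equation}
T_H=\frac{1}{2\pi}\,\frac{\oint_H(\rho/c)\,\kappa\,dA}{\oint_H(\rho/c)\,dA}.
\label{TH}
\end{equation}
To this order, a horizon of nonuniform surface gravity radiates in every direction like a grey body with the cross section (\ref{arealaw}) and a single temperature. If $c$ is constant, the average in Eq.~(\ref{TH}) is weighted by the mass flux through the horizon.

The leading term of Eq.~(\ref{main}) is stable under a small slip. Let a family of admissible flows, labelled by $\epsilon$, converge to a normal flow with all derivatives and with the weights of Eq.~(\ref{falloff}). If $f_\epsilon\to f$ weakly in $L^2_2$, then $G_0^\epsilon f_\epsilon$ is bounded in ${\cal E}$, and by uniqueness it converges weakly to $G_0f$. Since ${\cal E}$ is compactly embedded in $L^2_{-2}$, it follows that $G_0^\epsilon\to G_0$ in operator norm from $L^2_2$ to $L^2_{-2}$. The adjoints converge as well, so $h_\epsilon\to\Theta$ in $L^2$ on the collar. The norms $|h_\epsilon|_2$ are bounded by Eq.~(\ref{elliptic}), and the interpolation inequality $|u|_1^2\le C\|u\|\,|u|_2$ gives $|h_\epsilon-\Theta|_1\to0$. Therefore ${\cal N}(0)$ tends to the value (\ref{N0}). The weak convergence of $w$ likewise gives $\sigma_0\to{\cal A}$. Thus the effective temperature $\lim_{\omega\to0}\omega\Gamma/\sigma$ tends to $T_H$.

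For the spherical flow of Ref.~\cite{kko}, $c$ is constant and $\kappa$ is the control parameter $a$ of that work. If the flow obeys Eq.~(\ref{falloff}) and has the density $\rho_h$ at the horizon radius $r_h$, our results reduce to
\begin{equation}
T_H=\frac{a}{2\pi},\qquad \sigma\to4\pi r_h^2\,\frac{\rho_h}{\rho_\infty},\qquad
\Gamma\simeq\frac{2a\,r_h^2}{\omega}\,\frac{\rho_h}{\rho_\infty},
\end{equation}
in agreement with Eq.~(\ref{unruhT}) and Ref.~\cite{dgm}. The $1/\omega$ law of Ref.~\cite{kko} survives and extends to flows with no symmetry. The values $T_H\approx a/2$, $\sigma\approx2/a$ and $\Gamma\approx4/\omega$ found there are not recovered when the true far region is used.

Our results are restricted to low frequencies and to steady emission from a fluid without dispersion. The fall-off (\ref{falloff}) leaves out flows driven by a $1/r$ potential, such as Bondi accretion. For flows with slip we have shown that ${\cal N}(0)$ approaches the value (\ref{N0}) as the slip is removed, but we have not evaluated it in closed form. Large slip is not covered, because the estimate (\ref{coercive}) has been established only near normal flows.

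\end{document}
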